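\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp total variation bounds for the cokernels of triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
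\maketitle

\begin{abstract}
M\'esz\'aros proved that the cokernel of an $n\times n$ lower triangular matrix with i.i.d.\ integer entries, taken modulo a fixed prime power $p^d$, fluctuates asymptotically like the reflecting Poisson sea at a single time. We show that this group is within $O(d^{3/2}/n)$ of a reflecting Poisson walk in total variation, and that the whole sequence of the cokernels of the corners of size at least $n$ is within $O(d^2/n)$ of the trajectory of the walk. Both bounds are optimal. In particular, universality holds for $d=o(n^{2/3})$ and can fail beyond this range.

The entries need not be identically distributed. The same upper bounds hold jointly for several primes, and for the Jordan forms of strictly triangular matrices over finite fields.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and an $\eps>0$. Let $L=(\xi_{ij})_{i,j\ge1}$ be an infinite random lower triangular matrix with independent entries in $\Z$, or more generally in $\Z_p$, such that
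\begin{equation}\label{cond}
\eps\le \Pb(p\mid \xi_{ij})\le 1-\eps\qquad\text{for all }i>j.
\end{equation}
Nothing is assumed about the distributions of the diagonal entries. Let $L_n$ be the top left $n\times n$ corner of $L$, let $\overline L_n$ be its reduction mod $p$, and let $\Gamma_n=\Z_p^n/\Z_p^nL_n$. For $d\ge 1$, the group $\Gamma_n/p^d\Gamma_n$ is encoded by the vector
\[X_n=\big(\rank(p^{i-1}\Gamma_n)\big)_{i=1}^d,\]
where $\rank$ is the minimal number of generators. This vector lies in the set $\Sig_d^{\ge0}$ of integer sequences $x_1\ge\dots\ge x_d\ge0$.

Put $q=p$. Let $(S(t))_{t\ge0}$ be the Markov chain on $\Sig_d^{\ge0}$, started from $0$, in which the $i$th coordinate increases by one at rate
\[r_i(x)=q^{-x_i}-q^{-x_{i-1}},\qquad\text{where }q^{-x_0}=0.\]
We have $\E q^{S_1(t)}=1+(q-1)t$, so it is natural to compare $X_n$ with $S$ at the time
\begin{equation}\label{clock}
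t_n=\frac{\E|\ker \overline L_n|-1}{q-1}.
\end{equation}

\begin{theorem}\label{main}
There is a constant $C=C(p,\eps)$ such that for all $n,d\ge1$,
\begin{enumerate}[(a)]
\item $\displaystyle \TV\big(X_n,\,S(t_n)\big)\le C\,\frac{d^{3/2}}{t_n}$,
\item $\displaystyle \TV\big((X_m)_{m\ge n},\,(S(t_m))_{m\ge n}\big)\le C\,\frac{d^{2}}{t_n}$.
\end{enumerate}
\end{theorem}

Here $\TV$ is the total variation distance between the laws. Thus, the distributions of the entries matter only through the expected size of the kernel mod $p$. The next lemma describes this parameter.

\begin{lemma}\label{clocklemma}\hfill
\begin{enumerate}[(a)]
\item Up to factors depending only on $p$ and $\eps$, $t_n$ is equal to $\sum_{i=1}^n\Pb(p\mid\xi_{ii})$.
\item If the entries on and below the diagonal are i.i.d., then $t_n=\chi_0n/(p-1)+O(1)$, where
\[\chi_0=\lim_{n\to\infty}\E|\{v\in\ker\overline L_n\,:\,v_1\neq0\}|>0.\]
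In this case, Theorem~\ref{main} remains true with $\chi_0m/(p-1)$ in place of $t_m$ for all $m$.
\end{enumerate}
\end{lemma}

The chain $S$ is due to Van Peski. It is a shifted form of the slowed $t$-TASEP of \cite{VPslow}. After a linear change of time, $S_i$ counts the walkers at height at least $i$ in the \emph{reflecting Poisson walk} of \cite{VPreflect}, and the limit of $S(q^k\,\cdot)-k$ as $k\to\infty$ describes the \emph{reflecting Poisson sea}. If $k\to\infty$ and $t/q^k\to\chi$, then $S(t)-k$ converges to the random variable $\mathcal L_{d,q^{-1},\chi}$ of \cite{VPlocal}. We need these facts only for the comparison with earlier work.

M\'esz\'aros \cite{Mtri} considered i.i.d.\ entries and a fixed $d$. He introduced the constant $\chi_0$ and proved that $X_n$, suitably centered, converges to $\mathcal L_{d,p^{-1},\chi}$ along the subsequences on which the fractional part of $-\log_pn$ converges. His proof uses the rescaled moment method of Nguyen and Van Peski \cite{NVP}, and it gives no rate. Theorem~\ref{main} and Lemma~\ref{clocklemma} contain this result. They add a rate, they let $d$ grow with $n$, they allow entries with different distributions, and they identify the limit of the entire process.

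One may hope that the approximation holds for the whole group $\Gamma_n$. This is false. Neither bound of Theorem~\ref{main} can be improved, even for i.i.d.\ bounded integer entries.

\begin{theorem}\label{lower}
Let the entries on and below the diagonal be i.i.d.\ copies of $\xi$. In each of the following cases, there is a $c>0$ such that the stated bound holds for all $n,d\ge1$.
\begin{enumerate}[(a)]
\item If $\xi$ is uniform mod $p^2$, then $\TV(X_n,S(t_n))\ge c\min(1,d^{3/2}/n)$.
\item If $0<\Pb(p\mid\xi)<1$ and $\Pb(p^2\mid\xi)=0$, then
\[\TV\big((X_m)_{m\ge n},(S(t_m))_{m\ge n}\big)\ge c\min(1,d^2/n).\]
\end{enumerate}
\end{theorem}

So $d=o(n^{2/3})$ is the exact range in which the single time approximation is valid for all i.i.d.\ entries, and $d=o(n^{1/2})$ is the exact range for the trajectory. We do not claim that every individual distribution has these thresholds.

Triangular matrices over finite fields were first studied with uniform entries. Kirillov \cite{Kirillov} asked about the Jordan form of a uniform strictly triangular matrix, Borodin \cite{Borodin} described its largest blocks, and Van Peski \cite{VPtri} proved that the numbers of blocks of size at least $1,\dots,d$ fluctuate like $\mathcal L_{d,q^{-1},\chi}$. See \cite{Mpers} for the time evolution of the rank in the uniform case. Our proof shows that Van Peski's theorem is universal. For a prime power $q$ and an $\F_q$-valued random variable $\xi$, the analogue of \eqref{cond} is
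\begin{equation}\label{condq}
\Pb(\xi=0)\ge\eps,\quad\text{and}\quad\Pb(\xi\in F)\le1-\eps\ \text{ for every coset $F$ of a proper additive subgroup.}
\end{equation}

\begin{theorem}\label{jordan}
Let $A$ be an infinite strictly lower triangular matrix over $\F_q$ whose entries below the diagonal are independent and satisfy \eqref{condq}. Let
\[X_n=\big(\rank A_n^{i-1}-\rank A_n^i\big)_{i=1}^d\quad\text{and}\quad t_n=\frac{\E|\ker A_n|-1}{q-1}.\]
Then $t_n$ is of order $n$, and both bounds of Theorem~\ref{main} hold with $C=C(q,\eps)$.
\end{theorem}

Different primes are asymptotically independent, with the same error terms.

\begin{theorem}\label{primes}
Let $\cP$ be a finite set of primes. Assume that the entries of $L$ are independent integers, and that for every $p\in\cP$, we have \eqref{cond} and $\Pb(p\mid\xi_{ii})\ge\eps$ for all $i$. Let $X^{(p)}_m$, $t^{(p)}_m$ and $S^{(p)}$ be the objects attached to $p$, where the chains $S^{(p)}$ are independent. Then the laws of $(X^{(p)}_n)_{p\in\cP}$ and $(S^{(p)}(t^{(p)}_n))_{p\in\cP}$ are at distance at most $Cd^{3/2}/n$. The laws of the two trajectories indexed by $m\ge n$ are at distance at most $Cd^2/n$. Here $C=C(\cP,\eps)$.
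\end{theorem}

The same universality class contains matrix products \cite{VPlocal,NVP} and block triangular matrices \cite{Mblock}. For products of $\mathrm{GL}_n(\Z_p)$-invariant matrices, Van Peski \cite{VPreflect} proved convergence at several times, with a time change that is also given by an exponential moment of the corank. Rates of convergence for other ensembles were obtained by Fulman and Goldstein \cite{FG}, Lvov \cite{Lvov1,Lvov2} and Shen \cite{Shen}.

We do not use the moment method. We add the rows one at a time and compare each step with the semigroup of $S$. The probability of a jump depends on the matrix mainly through the kernel vectors supported on the last few coordinates. These are nearly independent of the past, so they can be averaged out, in the spirit of Chen's method \cite{Chen} for locally dependent events. Two further observations lead to the optimal rate. The chain $S$ has nonnegative curvature in the sense of Bakry and \'Emery \cite{BE}. Moreover, reflecting the matrix in its antidiagonal turns the early steps, where the approximation is poor, into late ones. The latter is a matrix form of the commutativity of the Hall algebra \cite[Chapter II]{Mac}.

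\section{Preliminaries on the walk and on block matrices}

We prove Theorems~\ref{main} and~\ref{jordan} together. The pair $(\cO,\pi)$ is either $(\Z_p,p)$, in which case $q=p$, or $(\F_q[[T]],T)$. A bar denotes reduction mod $\pi$. We call a finite or infinite lower triangular matrix over $\cO$ \emph{admissible} if its entries are independent, the reductions of the entries below the diagonal satisfy \eqref{condq}, and in the case $\cO=\F_q[[T]]$ all the diagonal entries are $T$. For $q=p$, conditions \eqref{cond} and \eqref{condq} are equivalent. We may assume that $\eps\le1/q$, so that Haar distributed entries are allowed.

The letters $C$ and $c$ denote positive constants that depend only on $q$, $\eps$ and any subscripts shown. In particular, they never depend on $d$.

Let $R(x)=q^{-x_d}$ be the total jump rate of $S$ at $x$. It never increases along a trajectory. Let $e_1,\dots,e_d$ be the standard basis, and put $e_{d+1}=0$ and $r_{d+1}=1-R$. Let $Q$ be the Markov kernel that moves $x$ to $x+e_i$ with probability $r_i(x)$, for $1\le i\le d+1$. The generator of $S$ is $\cG=Q-\mathrm{id}$, and its semigroup is $P_t=e^{t\cG}$.

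We say that $i\le d$ is \emph{free} at $x$ if $r_i(x)>0$. In this case, we write $\nabla_if(x)=f(x+e_i)-f(x)$. If $i$ is free, then $q^{-x_i}/2\le r_i(x)\le q^{-x_i}$. The values $x_i$ at the free indices are distinct, and they are all at least $x_d$.

\begin{lemma}\label{gradient}
If $|f|\le1$, $t>0$ and $i$ is free at $x$, then $|\nabla_iP_tf(x)|\le\sqrt{2q^{x_i}/t}$.
\end{lemma}
\begin{proof}
Let $\cE f(x)=\sum_i r_i(x)(f(x+e_i)-f(x))^2$. We first show that $\cE Qf\le Q\cE f$. Let $Y=x+e_b$ and $Y'=x+e_{b'}$ be two independent $Q$-steps from $x$. If $b=b'\le d$, let
\[Z=\begin{cases}x+2e_b&\text{with probability }r_b(x+e_b)/r_b(x),\\ x+e_b+e_{b+1}&\text{otherwise.}\end{cases}\]
In all other cases, let $Z=x+e_b+e_{b'}$. Increasing $x_b$ changes only the rates $r_b$ and $r_{b+1}$, and it preserves their sum. Hence, given $Y$, the law of $Z$ is $Q(Y,\cdot)$. By symmetry, the same holds for $Y'$. Therefore, $Qf(Y)-Qf(x)=\E[f(Z)-f(Y')\mid Y]$, and Jensen's inequality gives
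\[\cE Qf(x)\le\E\big(f(Z)-f(Y')\big)^2=Q\cE f(x).\]
Since $f\mapsto\cE f(x)$ is convex and $P_u$ is a Poisson mixture of the powers of $Q$, it follows that $\cE P_uf\le P_u\cE f$.

The rest is the standard derivation of the reverse Poincar\'e inequality, see \cite{Salez}. We have $\cG(g^2)-2g\,\cG g=\cE g$, so
\[1\ge P_t(f^2)-(P_tf)^2=\int_0^tP_u\,\cE P_{t-u}f\,du\ge t\,\cE P_tf.\]
Keeping only the $i$th term of $\cE P_tf(x)$, we obtain the statement.
\end{proof}

For a square matrix $A$ over $\cO$, let $x_i(A)$ be the number of diagonal entries in the Smith normal form of $A$ that are divisible by $\pi^i$. Let $x(A)=(x_i(A))_{i=1}^d$ and $s_i(A)=x_1(A)+\dots+x_i(A)$. In Theorem~\ref{main}, we have $X_n=x(L_n)$. The same is true in Theorem~\ref{jordan} with $L=A+T\cdot\mathrm{id}$, because then $x_i(L_n)$ is the number of Jordan blocks of $A_n$ of size at least $i$.

Let $\ker_iA$ be the kernel of $A$ acting on column vectors over $\cO/\pi^i$, and let $K(A)=\ker_1A$. Let $K^i(A)\subseteq K(A)$ be the image of $\ker_iA$ mod $\pi$. The Smith normal form shows that
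\[|\ker_iA|=q^{s_i(A)},\qquad\dim K^i(A)=x_i(A),\qquad K^1(A)\supseteq K^2(A)\supseteq\cdots.\]
It also shows that for $b\le i$, the image of $\ker_iA$ mod $\pi^b$ is a submodule of $\ker_bA$ with at least $q^{bx_i(A)}$ elements.

\begin{lemma}\label{block}
Let $M=\begin{pmatrix}A&0\\U&B\end{pmatrix}$, where $A$ and $B$ are square, and let $\delta_i=s_i(M)-s_i(A)$. Then $\delta_i\ge0$, and the following hold.
\begin{enumerate}[(a)]
\item We have $\delta_i>0$ if and only if there is a $y\ne0$ such that $y^T\overline B=0$ and $y^T\overline U\perp K^i(A)$.
\item If $\delta_{i-1}=0$, then $(0,u)\in K^i(M)$ for all $u\in K(B)$.
\item Let $(U,B)=(r,a)$ be a single row. Then $\delta_i$ is the largest $b\le i$ such that $\pi^b$ divides $a$ and also $r\cdot v$ for all $v\in\ker_iA$. Moreover, $x_i(M)-x_i(A)\in\{0,1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be the size of $B$, and consider the map
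\[\psi_i:\ker_iA\times(\cO/\pi^i)^\ell\to(\cO/\pi^i)^\ell,\qquad(v,z)\mapsto Uv+Bz.\]
Its kernel is $\ker_iM$, so its cokernel has $q^{\delta_i}$ elements. By Nakayama's lemma, $\psi_i$ is onto if and only if $\overline UK^i(A)+\im\overline B=\F_q^\ell$. This proves (a).

Part (b) is clear for $i=1$. For $i>1$, lift $u$ to $\cO^\ell$ and write $Bu=\pi y$. Since $\psi_{i-1}$ is onto, we can solve $\psi_{i-1}(v,z)=-y$. Then $(\pi v,u+\pi z)\in\ker_iM$.

The formula in (c) just describes the image of $\psi_i$. The reduction of $\ker_iA$ mod $\pi^{i-1}$ lies in $\ker_{i-1}A$, and $\pi\ker_{i-1}A\subseteq\ker_iA$. So the formula gives $\delta_{i-1}\le\delta_i\le\delta_{i-1}+1$.
\end{proof}

In case (c), $\delta_i$ is the number of coordinates among the first $i$ that grow. We call the row $(r,a)$ \emph{standard} if $r$ is Haar distributed and $a=\pi$. For such a row, $\delta_i\le1$ and $\Pb(\delta_i=1)=q^{-x_i(A)}$. Thus, appending a standard row makes a $Q$-step, which is the growth rule of Kirillov and Borodin \cite{Kirillov,Borodin}. Appending a Poisson$(t)$ number of independent standard rows applies $P_t$.

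\section{Estimating the kernels}

Let $L$ be admissible. Put $X_m=x(L_m)$, $X_0=0$ and $R_m=R(X_m)$, and define $t_m$ by \eqref{clock}. Let
\[h_m=t_m-t_{m-1}\quad\text{and}\quad\alpha_m=\Pb(\pi\mid\xi_{mm}).\]
For an interval $I$, let $\alpha(I)=\sum_{m\in I}\alpha_m$, and let $L_I$ be the principal submatrix indexed by $I$. It is again admissible. We write $\wt(v)$ for the number of nonzero coordinates of $v$, and $\|\cdot\|_s$ for the $L^s$ norm of a random variable.

Fix a nontrivial additive character $\varrho$ of $\F_q$. If a random root of unity of bounded order takes no value with probability more than $1-\eps$, then the modulus of its mean is bounded away from $1$, see \cite[Lemma 2.2]{Wood}. So there is a $\theta=\theta(q,\eps)\in(0,1)$ such that for $i>j$, every nontrivial character of $\F_q$ evaluated at $\overline\xi_{ij}$ has a mean of modulus at most $\theta$. If $\cO=\Z_p$, we choose $\theta$ so that this also holds for the nontrivial characters of $\Z/p^3\Z$ evaluated at $\xi_{ij}$. In particular, for $v\in\F_q^m$,
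\[\phi_m(v)=\E\varrho\Big(\sum_{j=1}^m\overline\xi_{m+1,j}v_j\Big)\quad\text{satisfies}\quad|\phi_m(v)|\le\theta^{\wt(v)}.\]

Let $w_I$ be the sum of $\theta^{\wt(v)}$ over those $v\in\ker_3L_I$ whose first coordinate is nonzero. Grouping vectors by their first nonzero coordinate, we see that
\[W_m:=\sum_{v\in\ker_3L_m}\theta^{\wt(v)}=1+\sum_{j=1}^mw_{[j,m]}.\]
Multiplication by $\pi^{3-b}$ embeds $\ker_b$ into $\ker_3$ and preserves supports. So $w_I$ and $W_m$ also bound the corresponding sums over $\ker_1$ and $\ker_2$.

\begin{lemma}\label{jumps}
Let $i\le d$ and $\delta_i=s_i(L_{m+1})-s_i(L_m)$. Then
\begin{enumerate}[(a)]
\item $\displaystyle\Pb(\delta_i\ge1\mid L_m)=\alpha_{m+1}\,q^{-X_{m,i}}\sum_{v\in K^i(L_m)}\phi_m(v)$,
\item $\Pb(\delta_i\ge b\mid L_m)\le\alpha_{m+1}\,q^{-bX_{m,i}}\,W_m$ for $b=1,2,3$,
\item $\Pb\big(X_m\ne X_{j-1}\mid L_{j-1},L_{[j,m]}\big)\le|K(L_{[j,m]})|\,R_{j-1}W_{j-1}$ for $1\le j\le m$.
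\end{enumerate}
\end{lemma}
\begin{proof}
For a subspace $V\subseteq\F_q^m$ and a random vector $r$ over $\F_q$, we have
\begin{equation}\label{fourier}
\Pb(r\perp V)=|V|^{-1}\sum_{v\in V}\E\varrho(r\cdot v).
\end{equation}
Together with Lemma~\ref{block}(c), this gives (a) and the case $b=1$ of (b). For $b\ge2$, the probability in (b) is zero unless $\cO=\Z_p$ and $b\le i$. In that case, we use the analogue of \eqref{fourier} over $\Z/p^b\Z$, where $V$ is the image of $\ker_iL_m$.

For (c), apply Lemma~\ref{block}(a) with $A=L_{j-1}$, $B=L_{[j,m]}$ and $i=d$. There are fewer than $|K(B)|$ choices of $y$. For each of them, $|\E\varrho(y^T\overline Uv)|\le\theta^{\wt(v)}$, so we can conclude by \eqref{fourier} and a union bound.
\end{proof}

\begin{lemma}\label{weights}
For every $s\ge1$, we have $\|w_I\|_s\le C_se^{-c_s|I|}$ and $\|W_m\|_s\le C_s$.
\end{lemma}
\begin{proof}
Let $\ell=|I|$. The entries of a new row are orthogonal to a given $k$-dimensional subspace with probability at most $(1-\eps)^k$, because $k$ of them are then determined by the others (Odlyzko's lemma). This bounds the conditional probability that a new row raises the corank from $k$ to $k+1$. Choosing the rows at which the first $k$ increases happen, we get $\Pb(\dim K(L_I)\ge k)\le\ell^k(1-\eps)^{\binom k2}$. Hence,
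\begin{equation}\label{crude}
\E|K(L_I)|^s\le\sum_{k\ge0}(q^s\ell)^k(1-\eps)^{\binom k2}\le\exp\big(C_s(1+\log^2\ell)\big).
\end{equation}

Now fix a vector $v\in(\cO/\pi^3)^\ell$ with $v_1\ne0$. Conditioning on all but the first column of $L_I$ shows that $\Pb(L_Iv=0)\le(1-\eps)^{\ell-1}$. Let $F$ be the event that $\ker_3L_I$ contains such a vector with $\wt(v)\le\kappa\ell$. If the constant $\kappa>0$ is small enough, then
\[\Pb(F)\le(1-\eps)^{\ell-1}\sum_{k\le\kappa\ell}\binom\ell kq^{3k}\le Ce^{-c\ell}.\]
Since $|\ker_3L_I|\le|K(L_I)|^3$, we have $w_I\le|K(L_I)|^3(\theta^{\kappa\ell}+\one_F)$. The first bound now follows from \eqref{crude} and the Cauchy--Schwarz inequality. The second one follows by summation.
\end{proof}

Let $\Phi_{j,m}$ be the sum of $\phi_m(v)$ over those $v\in K(L_m)$ whose first nonzero coordinate is the $j$th. It is a function of $L_{[j,m]}$, and $|\Phi_{j,m}|\le w_{[j,m]}$. Lemma~\ref{jumps}(a) with $i=1$ gives
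\begin{equation}\label{hformula}
h_{m+1}=\E\big[|K(L_m)|\,\one(\delta_1=1)\big]=\alpha_{m+1}\Big(1+\sum_{j=1}^m\E\Phi_{j,m}\Big).
\end{equation}

The next lemma implies Lemma~\ref{clocklemma}(a) and the estimate on $t_n$ in Theorem~\ref{jordan}. The lower bound is proved in a similar way to the positivity of $\chi_0$ in \cite{Mtri}.

\begin{lemma}\label{hlemma}
We have $c\alpha_m\le h_m\le C\alpha_m$. Moreover, for every interval $I$,
\[\E|K(L_I)|\ge c\,\alpha(I)\quad\text{and}\quad\big\||K(L_I)|\big\|_2\le1+C\alpha(I).\]
\end{lemma}
\begin{proof}
The upper bound on $h_m$ follows from \eqref{hformula} and Lemma~\ref{weights}. For the lower bound, let $r=(\overline\xi_{m+1,j})_{j\le m}$. The equation $y^T\overline L_m+r=0$ has $|K(L_m)|$ solutions if $r\perp K(L_m)$, and it has none otherwise. Since the columns are independent,
\[h_{m+1}=\alpha_{m+1}\sum_{y\in\F_q^m}\prod_{j=1}^m\omega_j(y),\quad\text{where}\quad\omega_j(y)=\Pb(\zeta_j+y_j\overline\xi_{jj}=0),\quad\zeta_j=r_j+\sum_{i>j}y_i\overline\xi_{ij}.\]
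Note that $\omega_j$ depends only on $y_j,\dots,y_m$. Let $n_j=\wt(y_{j+1},\dots,y_m)$. Fourier inversion gives the first of the following two bounds, and conditioning on $\overline\xi_{jj}$ gives the second:
\[\omega_j(y)\ge\frac{1-q\theta^{n_j}}q,\qquad\sum_{y_j\ne0}\omega_j(y)\ge\min\big(\Pb(\zeta_j=0),\Pb(\zeta_j\ne0)\big)\ge\eps^{n_j+1}.\]
Choose a constant $k$ such that $q\theta^k\sum_{l\ge0}\big(\frac{1+(q-1)\theta}q\big)^l\le\frac12$. We keep only those $y$ whose last $\min(k,m)$ coordinates are nonzero. Fix these coordinates, and regard the others as independent and uniform. By the first bound, the sum of $\prod_{j\le m-k}\omega_j(y)$ over the other coordinates is at least
\[\E\prod_{j\le m-k}(1-q\theta^{n_j})\ge1-q\sum_{j\le m-k}\E\theta^{n_j}\ge\frac12.\]
By the second bound, summing over the last coordinates costs a factor of at least $\eps^{1+2+\dots+k}$. Thus, $h_{m+1}\ge c\alpha_{m+1}$.

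It is enough to prove the remaining statements for $I=[1,m]$. The bound on the mean is now clear. By Lemmas~\ref{jumps}(b) and~\ref{weights},
\[\E|K(L_{m+1})|^2-\E|K(L_m)|^2\le q^2\alpha_{m+1}\E\big[|K(L_m)|W_m\big]\le C\alpha_{m+1}\big\||K(L_m)|\big\|_2.\]
So the $L^2$ norm grows by at most $C\alpha_{m+1}$ in this step.
\end{proof}

\begin{lemma}\label{Rlemma}
For every $s\ge1$, we have $\E R_m^s\le C_s\min(1,d/t_m)^s$.
\end{lemma}
\begin{proof}
Let $k\ge0$ and $z=t_mq^{-k}/d$. We show that
\begin{equation}\label{tail}
\Pb(X_{m,d}\le k)\le Ce^{-cz}.
\end{equation}
The lemma then follows by multiplying by $q^{-sk}$ and summing over $k$. We may assume that $z$ is large.

Call the step from $X_{l-1}$ to $X_l$ \emph{$k$-high} if it increases a coordinate whose value was at least $k$. Let $N_k$ be the number of $k$-high steps among the first $m$. Apply Lemma~\ref{jumps}(b) to the last coordinate whose value is at least $k+k'$. By Lemmas~\ref{weights} and~\ref{hlemma}, this gives
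\begin{equation}\label{Nk}
\E N_{k+k'}\le Cq^{-k-k'}t_m=Cq^{-k'}dz\qquad\text{for all }k'\ge0.
\end{equation}
Each of the $d$ coordinates leaves each of the values $k,\dots,k+k'-1$ at most once, so $N_k\le dk'+N_{k+k'}$.

Call an interval $I$ \emph{good} if $\dim K(L_I)>k$. By Lemma~\ref{hlemma} and the Paley--Zygmund inequality, there is a constant $C_1$ such that every interval with $\alpha(I)\ge C_1q^k$ is good with probability at least $c$. We can find at least $cdz$ disjoint intervals of this kind in $[1,m]$, and they are good independently of each other. So for some constant $c_1>0$, at least $c_1dz$ of them are good, except on an event of probability at most $e^{-cdz}$.

We claim that if $X_{m,d}\le k$, then every good interval $I=[j,l]\subseteq[1,m]$ contains a $k$-high step. Suppose that it does not. Let $i$ be the first index with $X_{j-1,i}\le k$. During $I$, the coordinates before the $i$th do not change, and the $i$th one stays at most $k$. But then Lemma~\ref{block}(b) gives $X_{l,i}\ge\dim K(L_I)>k$, a contradiction.

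Take $k'=\lfloor c_1z/2\rfloor$. If $X_{m,d}\le k$ and at least $c_1dz$ of our intervals are good, then $N_k\ge c_1dz$, and so $N_{k+k'}\ge c_1dz/2$. By \eqref{Nk} and Markov's inequality, the last event has probability at most $Cq^{-k'}$. This proves \eqref{tail}.
\end{proof}

Combining Lemmas~\ref{weights} and~\ref{Rlemma} with the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{WR}
\E[W_mR_m^s]\le C_s\min(1,d/t_m)^s.
\end{equation}

\section{Comparing the matrix with the walk}

In this section, we prove Theorems~\ref{main} and~\ref{jordan}. We start with a single step. Let $H_m=(X_0,\dots,X_m)$. We consider test functions $g(H,x)$ of a history $H$ and a state $x$. The operators $\nabla_i$, $\cG$ and $P_t$ act on the variable $x$.

\begin{lemma}\label{onestep}
Let $\beta\in\{0,\frac12\}$ and $\gamma>0$. Assume that $|g|\le1$, and that $|\nabla_ig(H,x)|\le\gamma q^{\beta x_i}$ whenever $i$ is free at $x$. Let $h=h_{m+1}$. Then
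\[\big|\E g(H_m,X_{m+1})-\E P_hg(H_m,X_m)\big|\le Ch\left(\gamma\Big(\frac d{t_m}\Big)^{2-\beta}+\Big(\frac d{t_m}\Big)^3\right).\]
\end{lemma}
\begin{proof}
We write $x=X_m$, $\alpha=\alpha_{m+1}$ and $K^i=K^i(L_m)$, and we omit the argument $H_m$. By Lemma~\ref{hlemma}, we have $c\alpha\le h\le C$.

\medskip
\emph{Step 1: removing multiple jumps.} Let $i_1<i_2<\cdots$ be the indices of the coordinates that grow from $X_m$ to $X_{m+1}$. If there are none, put $i_1=d+1$. We replace $g(X_{m+1})$ with $g(x+e_{i_1})$. This makes no difference if $\delta_d\le1$. If $\delta_d\ge3$, the error is at most $2$, and by Lemma~\ref{jumps}(b), this has conditional probability at most $\alpha R_m^3W_m$ given $L_m$.

If $\delta_d=2$, the error is at most $\gamma q^{\beta x_{i_2}}$. The event $x_{i_2}=k$ implies that $\delta_j\ge2$, where $j$ is the last index with $x_j\ge k$. So it has conditional probability at most $\alpha q^{-2k}W_m$. Summing over $k\ge x_d$, we get a contribution of at most $C\alpha\gamma R_m^{2-\beta}W_m$. By \eqref{WR}, the expectations of both errors are within the required bound.

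\medskip
\emph{Step 2: averaging.} We have $\Pb(i_1\le i\mid L_m)=\Pb(\delta_i\ge1\mid L_m)$. So by Lemma~\ref{jumps}(a),
\[\E\big[g(x+e_{i_1})-g(x)\mid L_m\big]=\alpha\sum_{v\in K(L_m)}\phi_m(v)D(v),\]
where
\[D(v)=\sum_{i\text{ free}}\Big(q^{-x_i}\one(v\in K^i)-q^{-x_{i-1}}\one(v\in K^{i-1})\Big)\nabla_ig(x).\]
For $i=1$, the second term in the bracket is zero. If $v\in K^d$, then $D(v)$ is equal to $D:=\cG g(H_m,X_m)$. Since the values $x_i$ at the free indices are distinct, $|D|$ and all the $|D(v)|$ are at most $C\gamma R_m^{1-\beta}$.

We compare the expectation of the sum above with $h\,\E D$, using \eqref{hformula}. The vector $v=0$ contributes $\alpha\E D$ to both. Fix $j\le m$, let $I=[j,m]$, and let $\Sigma_j$ be the sum of $\phi_m(v)D(v)$ over those $v\in K(L_m)$ whose first nonzero coordinate is the $j$th. We need to compare $\E\Sigma_j$ with $\E\Phi_{j,m}\,\E D$.

Let $B_j$ be the event that $X_m\neq X_{j-1}$. Let $\widetilde D_j$ be the value that $D$ would take if we had $X_{j-1}=X_j=\dots=X_m$. It is a function of $L_{j-1}$, so it is independent of $\Phi_{j,m}$. Outside $B_j$, we have $D=\widetilde D_j$, and by Lemma~\ref{block}(b), all the vectors that appear in $\Sigma_j$ lie in $K^d$. Thus, $\Sigma_j=\Phi_{j,m}\widetilde D_j$ outside $B_j$. On $B_j$, we use that $|D|$, $|\widetilde D_j|$ and $|D(v)|$ are at most $C\gamma R_{j-1}^{1-\beta}$. It follows that
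\begin{align*}
\big|\E\Sigma_j-\E\Phi_{j,m}\,\E D\big|&\le\E\big|\Sigma_j-\Phi_{j,m}\widetilde D_j\big|+|\E\Phi_{j,m}|\;\E\big|\widetilde D_j-D\big|\\
&\le C\gamma\,\E\big[(w_I+\E w_I)R_{j-1}^{1-\beta}\one_{B_j}\big]\\
&\le C\gamma\,\E\big[(w_I+\E w_I)|K(L_I)|\big]\;\E\big[W_{j-1}R_{j-1}^{2-\beta}\big]\\
&\le C\gamma e^{-c|I|}\min(1,d/t_{j-1})^{2-\beta}.
\end{align*}
In the third line, we used Lemma~\ref{jumps}(c) and the independence of $L_{j-1}$ and $L_I$. In the last line, we used Lemmas~\ref{weights} and~\ref{hlemma} together with \eqref{WR}.

Since $t_m\le t_{j-1}+C|I|$, either $t_{j-1}\ge t_m/2$ or $t_m\le2C|I|$. In both cases, $\min(1,d/t_{j-1})\le C|I|d/t_m$. Summing over $j$, we obtain
\[\big|\E[g(x+e_{i_1})-g(x)]-h\,\E\,\cG g(x)\big|\le C\alpha\gamma(d/t_m)^{2-\beta}.\]

\emph{Step 3: returning to the semigroup.} For every state $y$, we have $|\cG g(y)|\le C\gamma R(y)^{1-\beta}$, and so $|\cG^2g(y)|\le C\gamma R(y)^{2-\beta}$. As $R$ does not increase along $S$,
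\[|P_hg(x)-g(x)-h\cG g(x)|=\Big|\int_0^h(h-u)P_u\cG^2g(x)\,du\Big|\le Ch^2\gamma R_m^{2-\beta}.\]
Taking expectations and using Lemma~\ref{Rlemma} finishes the proof.
\end{proof}

\begin{lemma}\label{late}
Let $n_0\le n$, $\tau=t_n-t_{n_0}$, and let $\mu$ be the law of $X_{n_0}$. Then
\[\TV(X_n,\mu P_\tau)\le C(d/t_{n_0})^{3/2}\sqrt\tau.\]
\end{lemma}
\begin{proof}
Let $|f|\le1$ and $u_m=P_{t_n-t_m}f$. Then
\begin{equation}\label{telescope}
\E f(X_n)-\E P_\tau f(X_{n_0})=\sum_{m=n_0}^{n-1}\Big(\E u_{m+1}(X_{m+1})-\E P_{h_{m+1}}u_{m+1}(X_m)\Big).
\end{equation}
By Lemma~\ref{gradient} and the trivial bound $|\nabla_iu_{m+1}|\le2$, we can apply Lemma~\ref{onestep} to $g=u_{m+1}$ with $\beta=\frac12$ and $\gamma_m=3(1+t_n-t_{m+1})^{-1/2}$. Since $h_{m+1}\le C$,
\[\sum_{m=n_0}^{n-1}h_{m+1}\gamma_m\le C\int_{t_{n_0}}^{t_n}\frac{du}{\sqrt{t_n-u}}\le C\sqrt\tau.\]
Thus, with $\eta=(d/t_{n_0})^{3/2}\sqrt\tau$, the distance is at most $C(\eta+\eta^2)$. It is also at most $1$, so it is at most $C\eta$.
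\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{jordan}]
Part (a): We may assume that $t=t_n$ is large. As $h_m\le C$, we can choose $n_0$ such that $t/2\le t_{n_0}\le2t/3$. Let $\tau$ and $\mu$ be as in Lemma~\ref{late}. By that lemma,
\[\TV(X_n,\mu P_\tau)\le Cd^{3/2}/t.\]

Let $N$ be an independent Poisson$(\tau)$ variable, and let $M$ be obtained from $L_{n_0}$ by appending $N$ standard rows. Then $x(M)$ has law $\mu P_\tau$. Let $M'$ be the reflection of $M$ in its antidiagonal, that is, we transpose $M$ and then reverse the order of the rows and of the columns. This does not change the Smith normal form, so $x(M')=x(M)$.

Condition on $N$. Then $M'$ is an admissible lower triangular matrix, and its first $N$ rows are standard. Let $t'_m$ be the times \eqref{clock} for $M'$. A standard row raises the expected size of the kernel by $q-1$. So $t'_N=N$, and computing with $M$, we see that $t'_{N+n_0}=t_{n_0}+N$. Now apply Lemma~\ref{late} to the last $n_0$ rows of $M'$. It shows that the conditional law of $x(M')$ is within $C(d/N)^{3/2}\sqrt{t_{n_0}}$ of $(Q^NP_{t_{n_0}})(0,\cdot)$.

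The average of the latter law over $N$ is $(P_\tau P_{t_{n_0}})(0,\cdot)$, which is the law of $S(t)$. Since $\tau\ge t/3$ and $\Pb(N<\tau/2)\le4/\tau$, we conclude that $\TV(\mu P_\tau,S(t))\le Cd^{3/2}/t$.

\medskip
Part (b): We may assume that $t_n\ge d^2$. Let $n'\ge n$, and let $f$ be a function of $n'-n+1$ states with $|f|\le1$. For $n\le m\le n'$, let $f_m(y_n,\dots,y_m)$ be the expectation of
\[f\big(y_n,\dots,y_m,S(t_{m+1}),\dots,S(t_{n'})\big)\]
when $S$ is started from $y_m$ at time $t_m$. Then $f_{n'}=f$, and $f_m$ is obtained by applying $P_{h_{m+1}}$ to the last variable of $f_{m+1}$ and evaluating at $y_m$. Lemma~\ref{onestep} with $\beta=0$ and $\gamma=2$ gives
\[\big|\E f(X_n,\dots,X_{n'})-\E f_n(X_n)\big|\le C\sum_{m\ge n}h_{m+1}\frac{d^2}{t_m^2}\le C\frac{d^2}{t_n}.\]
By part (a), $|\E f_n(X_n)-\E f_n(S(t_n))|\le Cd^{3/2}/t_n$. These bounds do not depend on $n'$, so the statement follows.
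\end{proof}

\section{Several primes}

In this section, we prove Theorem~\ref{primes}. Constants may now depend on $\cP$. We consider lower triangular matrices over $\prod_{p\in\cP}\Z_p$ with independent entries, all of whose $p$-components are admissible. The components of a single entry may be dependent. We mark the quantities attached to the $p$-component with a superscript $(p)$, and we put
\[X_m=(X^{(p)}_m)_{p\in\cP},\qquad R_m=\max_pR^{(p)}_m,\qquad W_m=\prod_pW^{(p)}_m,\qquad t_m=\min_pt^{(p)}_m.\]
The lemmas of Section~3 apply to each component, and they remain true if $\theta$ is replaced with a larger constant below $1$. By H\"older's inequality, \eqref{WR} holds with the new notation.

A character of $\prod_p\Z/p^3\Z$ is a product of characters of coprime orders, so its value determines the value of each factor. Hence, a nontrivial character evaluated at an entry below the diagonal takes no value with probability more than $1-\eps$. So its mean has modulus at most some constant $\theta_0<1$. We choose $\theta\ge\theta_0^{1/|\cP|}$. For vectors $v^{(p)}$, the union of their supports has at least $\sum_p\wt(v^{(p)})/|\cP|$ elements. Therefore, the proof of Lemma~\ref{jumps}(b), carried out over $\prod_p\Z/p^{b_p}\Z$, gives
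\begin{equation}\label{joint}
\Pb\big(\delta^{(p)}_{i_p}\ge b_p\text{ for all }p\mid L_m\big)\le W_m\prod_pp^{-b_pX^{(p)}_{m,i_p}}
\end{equation}
for all $i_p\le d$ and $0\le b_p\le3$.

\begin{lemma}\label{onestepP}
Let $\beta\in\{0,\frac12\}$. Assume that $|g|\le1$, and that $|\nabla^{(p)}_ig(H,x)|\le\gamma p^{\beta x^{(p)}_i}$ for all $p$ and all free $i$. Let $\mathcal A=\sum_ph^{(p)}_{m+1}\cG^{(p)}$. Then
\[\big|\E g(H_m,X_{m+1})-\E e^{\mathcal A}g(H_m,X_m)\big|\le C\big(\gamma(d/t_m)^{2-\beta}+(d/t_m)^3\big).\]
\end{lemma}
\begin{proof}
We go through the three steps of the proof of Lemma~\ref{onestep}.

In Step 1, we replace $g(X_{m+1})-g(X_m)$ with the sum over $p$ of the increments $\nabla^{(p)}_{i_1}g(X_m)$, where $i_1$ is the first growing coordinate at $p$, and the term is zero if there is none. There is no error if at most one coordinate grows in total. If at least three grow, the error is at most $C$, and by \eqref{joint}, this has conditional probability at most $CR_m^3W_m$. The case of exactly two at the same prime was treated before. Suppose that exactly two grow, at the primes $p\neq p'$, and that the one at $p$ had value $k$. Then the error is at most $2\gamma p^{\beta k}$. By \eqref{joint}, this has conditional probability at most $p^{-k}R_mW_m$. The sum over $k\ge X^{(p)}_{m,d}$ is at most $C\gamma R_m^{2-\beta}W_m$.

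Step 2 is applied to each $p$ separately. The event $B_j=\{X_m\ne X_{j-1}\}$ now refers to all the primes. By Lemma~\ref{jumps}(c), its conditional probability is at most $R_{j-1}W_{j-1}\sum_{p}|K(L^{(p)}_I)|$, and the same chain of inequalities follows.

Step 3 is applied to $\mathcal A$, which satisfies $|\mathcal A^2g|\le C\gamma R^{2-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
Consider a matrix as above and indices $n_0\le n_1$ such that $n_1-n_0\le n$, $t_{n_0}\ge cn$, and $\alpha^{(p)}_m\ge\eps$ for all $p$ and $n_0<m\le n_1$. Then $t^{(p)}_{n_1}-t^{(p)}_{m+1}\ge c(n_1-m-1)$ for $n_0\le m<n_1$. By Lemma~\ref{gradient}, applied to one prime at a time, we can estimate the terms of the telescoping sum \eqref{telescope} using Lemma~\ref{onestepP} with $\beta=\frac12$ and $\gamma=C(n_1-m)^{-1/2}$. Thus, the law of $X_{n_1}$ is within $Cd^{3/2}/n$ of the law obtained by running independent walks from $X_{n_0}$ for the times $t^{(p)}_{n_1}-t^{(p)}_{n_0}$.

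We use this first for $L$, with $n_0=\lfloor n/2\rfloor$ and $n_1=n$. Let $N_p$ be independent Poisson variables with means $t^{(p)}_n-t^{(p)}_{n_0}$. Append $\max_pN_p$ rows to $L_{n_0}$, with Haar entries below the diagonal. The $p$-component of the diagonal entry is $p$ in the first $N_p$ new rows, and it is $1$ in the others. Haar entries have independent components, and a unit on the diagonal causes no jump. So the new matrix realizes the independent walks.

Reflect this matrix in its antidiagonal, and condition on $(N_p)_p$. The first $\max_pN_p$ rows now make $N_p$ independent $Q$-steps at each prime $p$, and the corresponding times \eqref{clock} are $N_p$. The last $n_0$ rows add $t^{(p)}_{n_0}$ to these times. Outside an event of probability $O(1/n)$, we have $\min_pN_p\ge cn$, so the first paragraph applies to the last $n_0$ rows. Averaging over $(N_p)_p$ gives the single time bound.

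The bound for trajectories follows as in the proof of Theorem~\ref{main}(b), using Lemma~\ref{onestepP} with $\beta=0$ and $\sum_{m\ge n}d^2/m^2\le Cd^2/n$.
\end{proof}

\section{Identically distributed entries}

In this section, $\cO=\Z_p$. We prove Lemma~\ref{clocklemma}(b) and Theorem~\ref{lower}.

\begin{proof}[Proof of Lemma~\ref{clocklemma}(b)]
Now $\E\Phi_{j,m}$ depends only on $m-j$, and it decays exponentially by Lemma~\ref{weights}. So \eqref{hformula} gives $h_m=h_\infty+O(e^{-cm})$, where $h_\infty>0$ by Lemma~\ref{hlemma}. The vectors of $K(L_m)$ with $v_1=0$ form a copy of $K(L_{[2,m]})$, which is distributed as $K(L_{m-1})$. Hence, $(p-1)h_m=\E|\{v\in K(L_m):v_1\ne0\}|$, and so $h_\infty=\chi_0/(p-1)$. It follows that $t_m=h_\infty m+b+O(e^{-cm})$ for some $b=O(1)$.

Applying Lemma~\ref{Rlemma} to a Poisson number of standard rows, we get $\E R(S(u))\le Cd/u$. So for $u\le u'$,
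\[\Pb(S(u)\ne S(u'))\le(u'-u)\min(1,Cd/u).\]
Let $n$ be large. The sequences $(S(t_m))_{m\ge n}$ and $(S(h_\infty m+b))_{m\ge n}$ differ with probability $O(e^{-cn})$. The latter sequence and $(S(h_\infty m))_{m\ge n}$ are Markov chains with the same kernel, and their initial laws are at distance $O(d/n)$.
\end{proof}

For the lower bounds, we use the following statistic. Let $A$ be an $n\times n$ matrix, and let $G$ be an independent $k\times n$ matrix with Haar entries. Define $Y_k(A)$ by requiring that the rows of $A$ and $G$ span a submodule of index $p^{Y_k(A)}$ in $\Z_p^n$.

\begin{lemma}\label{statistic}\hfill
\begin{enumerate}[(a)]
\item Given $A$, the law of $\min(Y_k(A),d)$ depends only on $x(A)$. If $x_d(A)>k$, then $Y_k(A)\ge d$.
\item If $A$ consists of a Poisson$(t)$ number of standard rows, then $Y_k(A)$ is Poisson$(tp^{-k})$.
\item If $A$ is lower triangular with i.i.d.\ Haar entries on and below the diagonal, and $\sigma=p^{-k-1}$, then
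\[\Pb(Y_k(A)=y)=\binom{n+y-1}y(1-\sigma)^n\sigma^y.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the quotient of $\Z_p^n$ by the rows of $A$ and $G$. Either $p^d\Lambda=0$, or $|\Lambda/p^d\Lambda|\ge p^d$. So $\min(Y_k(A),d)$ is determined by $\Lambda/p^d\Lambda$. This group is the quotient of the cokernel of $A$ mod $p^d$ by $k$ independent uniform elements. Both claims of (a) follow.

For (b) and (c), note that the last column is nonzero only in the last row of $A$ and in the rows of $G$. Let $\nu$ be the smallest valuation of these $k+1$ entries. Apply to these $k+1$ rows an element of $\mathrm{GL}_{k+1}(\Z_p)$, chosen as a function of the last column, that turns this column into $(p^\nu,0,\dots,0)^T$. The other entries of these rows are still Haar distributed and independent of $\nu$. The index is now $p^\nu$ times the index in the same problem of size $n-1$. By induction, $Y_k(A)$ is a sum of $n$ independent copies of $\nu$. In case (b), $\nu$ is a Bernoulli variable with mean $p^{-k}$. In case (c), $\Pb(\nu\ge s)=\sigma^s$.
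\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Part (a): The entries are uniform mod $p$, so $t_m=m/p$ by \eqref{hformula}. Let $\eta=d^{3/2}/n$, and assume first that $\eta\le1$. Let $X_n^*$ be the vector $X_n$ for a matrix with Haar entries.

Choose $k\ge0$ such that $\lambda=np^{-k-1}$ satisfies $d/p^2<\lambda\le d/p$. With $\sigma=\lambda/n$, the ratio of the probability in Lemma~\ref{statistic}(c) to the Poisson$(\lambda)$ probability of $y$ is
\[\big(e^\sigma(1-\sigma)\big)^n\prod_{j<y}\Big(1+\frac jn\Big)\le\exp\Big(\frac{y^2-\lambda^2}{2n}\Big).\]
If $0\le y\le\max(0,\lambda-\sqrt\lambda)$, then $y<d$, and $\lambda^2-y^2\ge\min(\lambda^2,\lambda^{3/2})\ge cd^{3/2}$. So the ratio is at most $e^{-c\eta}$. These values of $y$ have total Poisson$(\lambda)$ probability at least $c$. Since $t_np^{-k}=\lambda$, Lemma~\ref{statistic} gives
\begin{equation}\label{haarlower}
\TV(X_n^*,S(t_n))\ge c\eta.
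\end{equation}

Next, we show that $\TV(X_n,X_n^*)\le C\eta^2$. Appending a Haar row changes $x(A)$ according to a Markov kernel $Q_*$, as one sees by bringing $A$ to Smith normal form. Consider any matrix whose entries on and below the diagonal are independent and uniform mod $p^2$. Couple its $(m+1)$st row with a Haar row that is congruent to it mod $p^2$. By Lemma~\ref{block}(c), the numbers $\min(\delta_i,2)$ are the same for the two rows. So they produce the same new state, unless $\delta_d\ge3$ for one of them. By Lemma~\ref{jumps}(b) and \eqref{WR}, this has probability at most $C\min(1,d/m)^3$. Thus, the law of $X_{m+1}$ is within this distance of the law of a $Q_*$-step from $X_m$.

Summing over $m$, we see that replacing the last $\lceil n/2\rceil$ rows with Haar rows changes the law of $X_n$ by at most $Cd^3/n^2=C\eta^2$. We do this for $L_n$, reflect the result in its antidiagonal, and do it again. Now all the entries are Haar distributed, which proves the claim.

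By \eqref{haarlower}, there is a constant $\eta_0>0$ such that $\TV(X_n,S(t_n))\ge c\eta$ whenever $\eta\le\eta_0$. Let $\eta>\eta_0$. If $n\ge1/\eta_0$, there is a $d'<d$ with $\eta_0/3\le(d')^{3/2}/n\le\eta_0$, and we use that the distance is nondecreasing in $d$. If $n<1/\eta_0$, the distance is at least $\Pb(S_1(n/p)>n)\ge c$.

\medskip
Part (b): We may assume that $d\le n$. Since $p^2$ never divides a diagonal entry, at most one coordinate of $X_m$ grows in each step. So the distance is at least the probability $\rho$ that $S$ jumps at least twice in one of the intervals $(t_m,t_{m+1}]$ with $n\le m<2n$.

Let $k\ge0$ be minimal with $p^k\ge2t_{2n}/d$. Then $p^k\le Cn/d$. By Lemma~\ref{statistic} and Markov's inequality, $\Pb(S_d(t_{2n})>k)\le t_{2n}p^{-k}/d\le\frac12$. From a state with $x_d\le k$, the chain makes two jumps within time $h_{m+1}\ge c$ with probability at least $cp^{-2k}$. Decomposing according to the first interval that contains two jumps, we get
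\[\rho\ge cnp^{-2k}\Big(\frac12-\rho\Big).\]
Hence, $\rho\ge c\min(1,d^2/n)$.
\end{proof}

Finally, the threshold $n^{2/3}$ is not caused by our choice of $t_n$. Take Haar entries, let $d\ge cn^{2/3}$, and suppose that $\TV(X^*_n,S(t))\to0$ for some $t=t(n)$. Choose $k$ such that $\sigma=p^{-k-1}$ is of order $n^{-1/3}$ and $n\sigma\le d/2$. The variable in Lemma~\ref{statistic}(c) is then smaller than $d$ with probability tending to $1$, and it is asymptotically normal with mean $n\sigma/(1-\sigma)$ and variance $(1+o(1))n\sigma$. Comparing it with Lemma~\ref{statistic}(b), we get $pt/n=1+\sigma+o(n^{-1/3})$. The same argument with $k+1$ in place of $k$ gives $pt/n=1+\sigma/p+o(n^{-1/3})$, a contradiction.

\end{document}
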